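# Sharp obstructions to conformally Einstein metrics without genericity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gover and Nurowski found polynomial curvature invariants that detect conformally Einstein metrics, provided the Weyl tensor has trivial kernel at every point. We remove this hypothesis in Riemannian signature. One explicit polynomial invariant, of order ⌊n/2⌋+2 in the metric, vanishes on a connected smooth Riemannian n-manifold if and only if its universal cover is almost Einstein. No genericity, constant rank or analyticity is assumed. In every indefinite signature we show that no such invariant exists, of any order.

## 1. Introduction

Let $(M,g)$ be a smooth pseudo-Riemannian manifold of dimension $n\ge4$. We use the conventions of [GN] and write $W,\mathsf P,A,B$ for the Weyl, Schouten, Cotton and Bach tensors. The tractor bundle $\mathcal T=\mathbb R\oplus T^*M\oplus\mathbb R$ carries the conformally invariant connection
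$$\nabla_a(\sigma,\mu_b,\rho)=(\nabla_a\sigma-\mu_a,\ \nabla_a\mu_b+\rho g_{ab}+\sigma\mathsf P_{ab},\ \nabla_a\rho-\mathsf P_{ab}\mu^b).\tag{1}$$
For nowhere vanishing $\sigma$, the metric $\sigma^{-2}g$ is Einstein exactly when $\sigma$ is the first component of a parallel tractor [GN, Theorem 3.1].

A connected manifold with a nonzero parallel tractor is called *almost Einstein* [G]. Then $\sigma\neq0$ on a dense open set. By continuity, a curvature invariant that vanishes for conformally Einstein metrics also vanishes for almost Einstein metrics. So zeros of $\sigma$ must be allowed in an unrestricted obstruction theorem.

Let $\Omega$ be the curvature of (1), and put
$$K_j(x)=\{I\in\mathcal T_x:(\nabla^i\Omega)I=0\text{ for }0\le i\le j\},\qquad K_\infty=\bigcap_jK_j.$$
These spaces are conformally invariant, and $K_j(x)$ depends on the $(j+3)$-jet of $g$ at $x$. For Riemannian $g$ define
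$$\Theta_k=\det\sum_{j=0}^k(\nabla^j\Omega)^*(\nabla^j\Omega).$$
Here $\nabla^j\Omega$ is viewed as a map $\mathcal T\to(T^*M)^{\otimes(j+2)}\otimes\mathcal T$, and adjoints use $g$ and the norm $\sigma^2+|\mu|^2+\rho^2$. The scalar $\Theta_k$ is a polynomial in the curvature and its covariant derivatives. Its zero set is the conformally invariant set $\{K_k\ne0\}$.

### Previous results

A metric is *weakly generic* if $\ker W=\{v:W_{abcd}v^d=0\}$ is zero everywhere. Extending work of Kozameh–Newman–Tod [KNT] and Listing [L], Gover and Nurowski proved that a weakly generic metric is locally conformally Einstein if and only if $K_1\neq0$ everywhere [GN, Theorem 3.4, Corollary 3.5].

Alt [Alt] treated Riemannian metrics for which $\ker W$ has constant rank on a dense set. He obtained a criterion when $(\ker W)^\perp$ is non-integrable. The recent explicit criteria in [CE] and [Mo] assume nondegeneracy conditions on $W$.

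For any connection, the Frobenius theorem integrates $K_\infty$ where all the ranks are locally constant (see [At]). The usual dimension count then uses about $n$ derivatives of $\Omega$. For real-analytic connections the rank assumption is unnecessary [KN, II.10]. For smooth connections this theory says nothing at points where the ranks jump.

Gover [G] remarks that being almost Einstein is "ostensibly a stronger requirement" than being conformally Einstein on a dense open set. Corollary 3.2 of [G] (arXiv version) states that $K_1\ne0$ yields a parallel tractor, in any signature, if the metric is weakly generic on a dense open set. The tractor is there extended across the exceptional set "by continuity". Theorem 2 below shows that this statement fails in indefinite signature. Its local Riemannian version is the case $\nu=0$ of Theorem 1.

### New results

**Theorem 1.** *Let $(M,g)$ be any connected smooth Riemannian manifold of dimension $n\geq4$, and let $k=\lfloor n/2\rfloor-1$.*

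*(i) The following are equivalent:*

- *(a) $\Theta_k\equiv0$;*
- *(b) $g$ is conformally Einstein near each point of a dense set;*
- *(c) the universal cover of $M$ is almost Einstein.*

*(ii) If these hold, the space of parallel tractors on each nonempty, connected, simply connected open set has dimension $\min_M\dim K_k$.*

*(iii) The metric is conformally Einstein near a given point $p$ if and only if, for all $x$ near $p$, the space $K_k(x)$ contains an element $(1,\mu,\rho)$ with $|\mu|+|\rho|$ bounded independently of $x$.*

*If $\dim\ker W\le\nu$ on a dense subset of $\{W\neq0\}$, then (i)–(iii) also hold with $k=\lfloor\nu/2\rfloor+1$.*

In particular, the invariants of [GN, Corollary 3.5] characterise locally almost Einstein metrics among **all** Riemannian metrics in dimensions 4 and 5. They do so in every dimension when $\nu\le1$. For weakly generic metrics, nonzero elements of $K_1$ have $\sigma\ne0$, so we recover the Riemannian case of that corollary. We do not claim that $k$ is optimal for $n\ge6$.

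**Theorem 2.** *In every dimension $n\ge4$ and every indefinite signature there is a smooth metric that is weakly generic and conformally Einstein off a hypersurface, but has no nonzero parallel tractor near any point of that hypersurface.*

*Consequently, in these signatures no family of polynomial curvature invariants, of any orders, vanishes exactly on the locally almost Einstein metrics, or exactly on the locally conformally Einstein metrics.*

The main step for Theorem 1 is to extend parallel tractors across the closed set where the ranks jump. This set has no a priori regularity, and the Einstein scales could degenerate as they approach it. We lift the problem to a Grassmann bundle and use Carleman weights that depend on the unknown space of Einstein scales. Bony's invariance theorem [Bo] then propagates that space. At zeros of $\sigma$ we use unique continuation from conformal infinity, in the spirit of Mazzeo [Ma] and Biquard [Bi]. Coupling a Carleman estimate to a transport equation is a known device; see [Bi, Ale]. We prove all the estimates needed.

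In Sections 2–5 the metric is Riemannian.

## 2. Curvature identities

From [GN, §§3.1–3.2], for $I=(\sigma,\mu,\rho)$,
$$\Omega_{ab}I=(0,\ W_{abcd}\mu^d+\sigma A_{cab},\ -A_{dab}\mu^d),\tag{2}$$
$$(\nabla^a\Omega_{ab})I=(0,\ (n-4)A_{bcd}\mu^d+\sigma B_{bc},\ -B_{bd}\mu^d).\tag{3}$$
If $I\in K_1(x)$, the middle components give $\mu^aW_{abcd}=\sigma A_{bcd}$ and $(n-4)\mu^aA_{cab}=\sigma B_{bc}$. Comparing the entries of (2) and (3), we obtain the identity of endomorphisms
$$\sigma\nabla^a\Omega_{ab}=(n-4)\mu^a\Omega_{ab}\qquad\text{for }(\sigma,\mu,\rho)\in K_1(x).\tag{4}$$

A *component* of $\nabla^i\Omega$ is a local section of $\mathcal T^*$ obtained by filling every slot except the input tractor slot with frame fields. Let $\mathcal M_j$ be the $C^\infty$-module generated by the components of $\Omega,\dots,\nabla^j\Omega$. Its pointwise annihilator is $K_j$. The module $\mathcal M_{j+1}$ is generated by $\mathcal M_j$ and its first covariant derivatives.

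Interchanging two derivatives in $\nabla^j\Omega$ changes its components by elements of $\mathcal M_{j-2}$. Indeed, in each term given by the Ricci identity, the factor acting on the input tractor is some $\nabla^i\Omega$ with $i\le j-2$.

Suppose that $I$ is parallel with $\sigma\ne0$, and put $\kappa=(n-4)\mu/\sigma$. The Bianchi identity $\nabla_{[a}\Omega_{bc]}=0$ and (4) give, with $\Delta=\nabla^a\nabla_a$,
$$\Delta\Omega_{ab}=\nabla_a(\kappa^c\Omega_{cb})-\nabla_b(\kappa^c\Omega_{ca})+\mathcal R_{ab}.\tag{5}$$
The commutator term $\mathcal R$ is independent of $I$ and has components in $\mathcal M_0$.

## 3. The number of derivatives

Where $W\ne0$ we have $\dim\ker W\le n-4$. This is because $W$ restricts to a nonzero trace-free curvature tensor on $(\ker W)^\perp$, and no such tensor exists in dimension at most 3. So $\nu=n-4$ is always admissible below, and it gives $k=\lfloor n/2\rfloor-1$.

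**Proposition 3.** *Suppose $\dim\ker W\le\nu$ on a dense subset of $\{W\ne0\}$, and let $k=\lfloor\nu/2\rfloor+1$. Then $K_k=K_\infty$ on a dense open set.*

*Proof.* The dimensions of $\ker W,K_0,\dots,K_{n+3}$ are upper semicontinuous, hence locally constant on a dense open set. Work on a component of that set. If $W=0$ there, then $A=0$ and $\Omega=0$, and there is nothing to prove. Assume $W\neq0$.

For a section $I$ of $K_j$ and $i\le j$,
$$(\nabla^i\Omega)\nabla_vI=-(\nabla_v\nabla^i\Omega)I.\tag{6}$$
So if $K_j=K_{j+1}$, this bundle is parallel and flat, and it equals $K_\infty$. This happens for some $j\le n+2$.

For $I\in K_j$ put $q_j(I)=(\nabla^{j+1}\Omega)I$. The kernel of $q_j$ is $K_{j+1}$. By Section 2, $q_j(I)$ is symmetric in its derivative slots. By the Bianchi identity, its alternation over a derivative slot and the two form slots vanishes. Write $\iota_v$ for insertion in a derivative slot. For $j\ge1$ and a section $I$ of $K_j$, (6) gives
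$$\nabla_vI\in K_{j-1},\qquad q_{j-1}(\nabla_vI)=-\iota_vq_j(I).\tag{7}$$

The tractor $X=(0,0,1)$ lies in $K_0$. The map $v\mapsto\iota_vq_0(X)=-\Omega(0,v,0)$ has rank at least 4, so $X\notin K_1$. Let $m_j=\dim K_j/K_{j+1}$, and let $r$ be the last index with $m_r>0$. Then $m_0,\dots,m_r>0$ and $K_{r+1}=K_\infty$. We must show that $2r\le\nu$. We may assume $r\ge1$, so $K_1\neq0$.

*First, $\sigma$ does not vanish identically on $K_1$.* Suppose it does, and let $I=(0,\mu,\rho)$ be a section of $K_1$. Then $\mu^a\Omega_{ab}=0$. For $n>4$ this is (4), and for $n=4$ it holds because $\mu\in\ker W=0$.

Differentiate this identity twice and apply it to $I$. It follows that inserting $\mu$ in a form slot of $q_1(I)$ gives zero. The Bianchi identity then gives $\iota_\mu q_1(I)=0$, so $\nabla_\mu I\in K_1$ by (7). The first component of $\nabla_\mu I$ is $-|\mu|^2$, so $\mu=0$. Since $X\notin K_1$, we get $I=0$. This contradicts $K_1\ne0$.

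We may therefore work near a point where a section of $K_1$ has $\sigma\ne0$. By (4), the components of $\nabla^a\Omega_{ab}$ lie in $\mathcal M_0$ there. Hence the trace of $q_j(I)$ over a derivative slot and a form slot vanishes.

*Second, $m_{j-1}\ge2$ for $1\le j\le r$.* Take $I\in K_j\setminus K_{j+1}$. If $v\mapsto\iota_vq_j(I)$ had rank one, symmetry would give $q_j(I)=\xi^{\otimes(j+1)}\otimes\omega$, with $\xi\neq0$ and $\omega\neq0$ a tractor-valued two-form. The Bianchi and trace identities say that $\xi\wedge\omega=0$ and $\xi^a\omega_{ab}=0$. These force $|\xi|^2\omega=0$, a contradiction. So the rank is at least two, and the claim follows from (7).

*Third, $m_0\ge3$.* Take a section $I$ of $K_1$ that is not in $K_2$ at the point considered. The classes $[\nabla_vI]$ form a subspace of $K_0/K_1$ of dimension at least two. If this subspace does not contain $[X]$, we are done. If $[X]=[\nabla_wI]$, then
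$$\iota_vq_0(X)=-\iota_v\iota_wq_1(I)=\iota_wq_0(\nabla_vI),$$
so $v\mapsto[\nabla_vI]$ has rank at least 4.

Finally, (2) gives $\dim K_0\le\nu+2$. Therefore $\nu+2\ge3+2(r-1)+1=2r+2$. ∎

## 4. Unique continuation

The following is a form of the classical Carleman estimate. We include the proof because we need it on noncompact domains with no boundary regularity. Write $\|f\|_\tau=\|e^{\tau\varphi}f\|_{L^2}$. Constants implied by $\lesssim$ never depend on $\tau$.

**Lemma 4.** *Let $(U,h)$ be a Riemannian manifold, and let $\varphi$ be smooth with $d\varphi$, $\Delta\varphi$ and $d\Delta\varphi$ bounded. Suppose there are constants $m\in\mathbb R$ and $c>0$ such that*
$$\nabla^2\varphi-mh+d\varphi\otimes d\varphi\ge ch,\qquad\nabla^2\varphi(\nabla\varphi,\nabla\varphi)+m|d\varphi|^2\ge c.\tag{8}$$
*Then for all large $\tau$, uniformly in $f\in C_c^\infty(U)$,*
$$\tau^3\|f\|_\tau^2+\tau\|df\|_\tau^2\lesssim\|\Delta f\|_\tau^2.$$

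*Proof.* Put $w=e^{\tau\varphi}f$. Then $e^{\tau\varphi}\Delta f=P_1w+P_2w-2m\tau w$, where
$$P_1w=\Delta w+\tau^2|d\varphi|^2w,\qquad P_2w=-2\tau\langle d\varphi,dw\rangle-\tau(\Delta\varphi-2m)w.$$
Integration by parts gives
$$\begin{aligned}(P_1w,P_2w)={}&2\tau\int\big(\nabla^2\varphi(\nabla w,\nabla w)-m|dw|^2\big)+\tau\int w\langle d\Delta\varphi,dw\rangle\\&+2\tau^3\int\big(\nabla^2\varphi(\nabla\varphi,\nabla\varphi)+m|d\varphi|^2\big)w^2.\end{aligned}$$
Also $\|P_2w\|^2\ge2\tau^2\|\langle d\varphi,dw\rangle\|^2-C\tau^2\|w\|^2$. By (8), for large $\tau$,
$$\|P_1w+P_2w\|^2\ge\|P_2w\|^2+2(P_1w,P_2w)\ge c\tau\|dw\|^2+c\tau^3\|w\|^2.$$
Absorb the term $2m\tau w$, and use $e^{\tau\varphi}df=dw-\tau w\,d\varphi$. ∎

**Lemma 5.** *Let $t$ be a smooth function on an open subset of $M$, with $dt\neq0$ on the nonempty hypersurface $\Sigma=\{t=0\}$. Suppose that on $\{t>0\}$ the function $t$ is the first component of a parallel tractor. Suppose also that $\mathcal T|_\Sigma$ has $e$ pointwise independent sections that are parallel along $\Sigma$ and take values in $K_\infty$. Then some nonempty open subset of $\{t>0\}$ carries $e$ pointwise independent parallel tractors.*

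*Proof.* After multiplying $t$ by a positive constant, choose coordinates $(x,t)$ centred on $\Sigma$ with $g_{ab}(0)=\delta_{ab}$. Extend each given section $J$ by $\nabla_{\partial_t}J=0$. Put $v=\Omega J$ and $S=\nabla J$, regarded as vector-valued functions in fixed frames.

*A closed system.* For $\ell\in\mathcal M_0$, the function $\partial_t^i(\ell J)=(\nabla_{\partial_t}^i\ell)J$ vanishes on $\Sigma$. Moreover,
$$S|_\Sigma=0,\qquad S(\partial_t)=0,\qquad\nabla_{\partial_t}\big(S(\partial_\alpha)\big)=v(\partial_t,\partial_\alpha).$$
Thus $v$ and $S$ vanish to infinite order on $\Sigma$, and
$$|\partial_t(S,\partial S)|\lesssim|S|+|\partial S|+|v|+|\partial v|.$$
On $\{t>0\}$, use (5) with $\kappa=(n-4)dt/t$, together with $(\nabla\Omega)J=\nabla v-\Omega S$. This gives
$$|\Delta_gv|\lesssim t^{-2}|v|+t^{-1}|\partial v|+t^{-1}|S|+|\partial S|.$$
Put $h=t^{-2}g$, $Y=t\partial_t$ and $\zeta=t(S,\partial S)$. Since $\Delta_h=t^2\Delta_g-(n-2)t\langle dt,d\,\cdot\,\rangle_g$, we obtain
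$$|\Delta_hv|+|Y\zeta|\lesssim|v|+|dv|_h+|\zeta|.\tag{9}$$

*The weight.* For small $\epsilon>0$ set
$$f=\frac{\epsilon^2-|x|^2-t^2}{2\epsilon t},\qquad U=\{t>0,\ f>2\},\qquad\varphi=\log f.$$
In the hyperbolic metric $h_0=t^{-2}(dx^2+dt^2)$ we have $\nabla^2f=fh_0$ and $|df|^2=1+f^2$. Hence on $U$,
$$\nabla^2\varphi=h_0-d\varphi\otimes d\varphi,\qquad1\le|d\varphi|^2\le5/4.$$
So $d\varphi$ and its covariant derivatives are bounded, and (8) holds for $h_0$ with $m=1/2$ and $c=1/4$.

On $U$, the tensor $h-h_0$ and its first two covariant derivatives are $O(\epsilon)$, measured with $h_0$. Fix $\epsilon$ small enough that Lemma 4 applies to $h$.

Both $|Y|_h$ and $\operatorname{div}_hY$ are bounded, and $Y\varphi\le-1$. Integrating $Y(e^{2\tau\varphi}|z|^2)$ therefore gives $\tau\|z\|_\tau\lesssim\|Yz\|_\tau$ for compactly supported $z$ and large $\tau$.

*Conclusion.* Let $\chi$ be a smooth function of $\varphi$, equal to 0 for $\varphi\le1$ and to 1 for $\varphi\ge2$. Both estimates apply to $\chi v$ and $\chi\zeta$. To see this, insert a further cutoff in $t/s$ and let $s\to0$ with $\tau$ fixed. The errors tend to zero, because $v$ and $\zeta$ vanish to infinite order at $t=0$, while the weight and the volume density grow at most like powers of $1/t$.

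Add the two estimates and absorb the right side of (9). The terms containing derivatives of $\chi$ are supported in $\{\varphi\le2\}$, so
$$\tau^3\|\chi v\|_\tau^2+\tau^2\|\chi\zeta\|_\tau^2\lesssim e^{4\tau}.$$
Letting $\tau\to\infty$ gives $\zeta=0$ on $\{\varphi>2\}$. So all the extended sections are parallel on this nonempty open set. ∎

We also use the following result.

**Bony's theorem** [Bo, Théorème 2.1]. *Let $L$ be relatively closed in an open subset of $\mathbb R^N$, and let $Y$ be a Lipschitz vector field there. Suppose $Y(z)\cdot(z-z_0)=0$ whenever $z\in L$ lies on the boundary of an open ball with centre $z_0$ that is disjoint from $L$. Then every integral curve of $Y$ that meets $L$ lies in $L$.*

## 5. The extension theorem

**Theorem 6.** *Let $(M,g)$ be connected, smooth and Riemannian, and suppose $d=\min_M\dim K_\infty\ge1$. Then $\mathcal T$ has a smooth, parallel, flat subbundle $F$ of rank $d$ over all of $M$, equal to $K_\infty$ on a dense open set.*

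*Proof.* Let $V_0=\{\dim K_\infty=d\}$. If $x\in V_0$, then $\dim K_j(x)=d$ for some $j$. By semicontinuity and the minimality of $d$, the spaces $K_j=K_{j+1}=K_\infty$ have dimension $d$ near $x$. So $V_0$ is open, and $K_\infty$ is a smooth, parallel, flat bundle over it.

Let $V$ be the union of all open sets in which $V_0$ is dense and over which this bundle extends to a smooth subbundle of $\mathcal T$. The extensions agree on overlaps. By continuity they define a parallel flat bundle $F$ over $V$. We must show that $V=M$.

Suppose not. Then $Z=\partial V$ is nonempty. Choose $p\in Z$ at which $\dim K_\infty$ takes its minimum value $e$ on $Z$. Then $e>d$.

Choose $j$ with $K_j(p)=K_\infty(p)$, and choose $\ell_1,\dots,\ell_{n+2-e}\in\mathcal M_j$ independent at $p$. On a small coordinate neighbourhood $O$ of $p$, their common kernel is a smooth bundle $E\supset K_\infty$ of rank $e$. By the choice of $p$, we have $E=K_\infty$ on $Z\cap O$.

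From now on we work inside $O$ and write $V,Z$ for $V\cap O,Z\cap O$. We shrink $O$ so that all fixed frames and coefficients are smooth on a neighbourhood of its compact closure.

### Step 1. An elliptic inequality

Let $\mathfrak a_i$ be the ideal of smooth functions generated by all $\ell J$, with $\ell\in\mathcal M_i$ and $J\in\Gamma(E)$. Let $u:O\to\mathbb R^N$ list the generators of $\mathfrak a_{j+1}$ obtained from the components of $\Omega,\dots,\nabla^{j+1}\Omega$ and a frame of $E$. We claim:

1. The function $u$ vanishes to infinite order on $Z$.
2. It does not vanish identically on any nonempty open subset of $V$.
3. If $x\in V$ and $F_x$ contains a unit tractor with $|\sigma|\ge\delta>0$, then at $x$
$$|\Delta u|\le C_\delta(|u|+|du|),\tag{10}$$
with $C_\delta$ independent of $x$.

For $J\in\Gamma(E)$ we have $\ell_\alpha(\nabla_vJ)=-(\nabla_v\ell_\alpha)J\in\mathfrak a_{j+1}$. Therefore
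$$\nabla_vJ\in\Gamma(E)+\mathfrak a_{j+1}\Gamma(\mathcal T).\tag{11}$$
It follows that differentiation maps $\mathfrak a_i$ into $\mathfrak a_{i+1}$ for $i\ge j+1$. Every $\mathfrak a_i$ vanishes on $Z$, which proves claim 1.

If $u=0$ on an open set, then $E$ is parallel there by (11), and it is annihilated by $\Omega$. So $\dim K_\infty\ge e>d$ on that set. Since $V_0$ is dense in $V$, claim 2 follows.

For $\ell\in\mathcal M_{j+1}$, (11) gives $v(\ell J)\equiv(\nabla_v\ell)J$ modulo $\mathfrak a_{j+1}$. Hence $\mathfrak a_{j+2}$ is generated by $u$ and its first derivatives. Differentiating (11) gives $\Delta J\in\Gamma(E)+\mathfrak a_{j+2}\Gamma(\mathcal T)$, so
$$\Delta(\ell J)\equiv(\Delta\ell)J\pmod{\mathfrak a_{j+2}}.$$
The coefficients in these relations are fixed smooth functions.

Now extend the unit tractor in claim 3 to a parallel section near $x$. By (1), the derivatives of $\kappa=(n-4)\mu/\sigma$ at $x$, up to order $j+2$, are bounded in terms of $\delta$. Differentiate (5) at most $j+1$ times and commute derivatives. For each generator $\ell$ of $\mathcal M_{j+1}$, this expresses $\Delta\ell$ at $x$ through the generators of $\mathcal M_{j+2}$, with coefficients bounded in terms of $\delta$. This proves (10).

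### Step 2. Propagation where the scale is nonzero

Let $\mathcal G\to O$ be the bundle of $d$-planes in $\mathcal T$, with the horizontal distribution induced by (1). Put
$$\mathcal G^\circ=\{\Pi\in\mathcal G:\sigma|_\Pi\ne0\},\qquad L=\overline{\{F_x:x\in V\}}\subset\mathcal G.$$
The set $L$ lies over $V\cup Z$, and its fibre over $x\in V$ is $\{F_x\}$. The definition of $V$ therefore gives:

**(E)** *If a smooth subbundle over an open set $Q\subset O$ has all its fibres in $L$, then $Q\subset V$.*

**Claim.** *If $\psi$ is smooth near $\Pi_0\in L\cap\mathcal G^\circ$ and $\psi|_L$ has a local maximum at $\Pi_0$, then $d\psi$ annihilates the horizontal space at $\Pi_0$.*

Suppose not. Subtracting a constant and a squared distance, we may assume that the maximum is strict and equals zero. Choose a compact neighbourhood $\mathcal N\subset\mathcal G^\circ$ of $\Pi_0$ on which the horizontal derivative of $\psi$ is nowhere zero, and such that $\psi<0$ on $(L\cap\mathcal N)\setminus\{\Pi_0\}$.

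On $\{x\in V:F_x\in\operatorname{int}\mathcal N\}$ define $f(x)=\psi(F_x)$. Since $F$ is parallel, the coordinate derivatives of $f$ are iterated horizontal derivatives of $\psi$, evaluated at $F_x$. They are therefore bounded at each order, however $F$ behaves near $Z$. In particular, $|df|\ge c_0>0$ and $\nabla^2f\ge-c_1g$ for some constants $c_0,c_1>0$. Inequality (10) holds on this set with a uniform constant.

Put $\lambda=(c_1+1)/c_0^2$. Choose $\epsilon>0$ with $12\lambda\epsilon\le1$ and $\psi<-3\epsilon$ on $L\cap\partial\mathcal N$. On $U=\{f>-3\epsilon\}$ set $\varphi=f+\lambda f^2$. Then
$$\tfrac12\le1+2\lambda f\le1,\qquad\nabla^2\varphi\ge-c_1g+2\lambda\,df\otimes df.$$
So $\varphi$ increases with $f$, and Lemma 4 applies on $(U,g)$ with $m=-c_1-1$.

Let $\chi$ be a smooth function of $f$, equal to 0 for $f\le-2\epsilon$ and to 1 for $f\ge-\epsilon$. We check that the estimate of Lemma 4 applies to $\chi u$.

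For $s>0$, the set $\{x\in U:f\ge-2\epsilon,\ \operatorname{dist}(x,Z)\ge s\}$ is compact. Indeed, for a sequence $x_i$ in it, a subsequence of $F_{x_i}$ converges in $L\cap\mathcal N$. The limit lies over a point $x\notin Z$, so $x\in V$ and the limit is $F_x$. It is not in $\partial\mathcal N$, because $\psi(F_x)\ge-2\epsilon$. Thus $x$ belongs to the set.

Choose smooth cutoffs $\eta_s$ that vanish within distance $s$ of $Z$, equal 1 beyond distance $3s$, and satisfy $|\partial^i\eta_s|\lesssim s^{-i}$. Then $\eta_s\chi u$ has compact support in $U$. Since $u$ vanishes to infinite order on $Z$, we have $\eta_s\chi u\to\chi u$ uniformly with two derivatives. So the estimate holds for $\chi u$.

Absorbing the right side of (10) leaves only terms supported in $\{f\le-\epsilon\}$. Thus
$$\tau^3\|\chi u\|_\tau^2\lesssim e^{2\tau(-\epsilon+\lambda\epsilon^2)}.$$
Letting $\tau\to\infty$ gives $u=0$ on $\{f>-\epsilon\}$. This open subset of $V$ is nonempty because $\Pi_0\in L$. This contradicts Step 1 and proves the Claim.

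Apply the Claim to $\psi=-|z-z_0|^2$ in charts of $\mathcal G^\circ$. By Bony's theorem, $L\cap\mathcal G^\circ$ is invariant under the local flows of horizontal vector fields on $\mathcal G^\circ$. In particular, radial parallel transport of any $\Pi\in L\cap\mathcal G^\circ$ gives a smooth local subbundle with fibres in $L$. By (E), $\Pi$ lies over $V$. We have proved:

**(P)** *If the parallel transport of a plane in $L$ along a piecewise regular path stays in $\mathcal G^\circ$, then the path lies in $V$ and the transported plane is $F$. Moreover, $\sigma$ vanishes on every plane of $L$ that lies over $Z$.*

### Step 3. Crossing the zeros of the scale

Take a point of $V$ close to $p$, and let $D$ be the largest coordinate ball about it contained in $V$. Then $\overline D\subset O$, and there is a point $q\in\partial D\cap Z$.

The parallel sections of $F$ on $D$ extend smoothly to $\overline D$ by radial transport. Their values at $q$ form a plane $\Pi\in L$, and $\sigma|_\Pi=0$ by (P). We show that $q\in V$, which is the desired contradiction.

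**Case A: $\mu$ vanishes on $\Pi$.** Then $d=1$ and $\Pi=\mathbb RX$. Choose coordinates $y$ centred at $q$ with $g_{ab}(0)=\delta_{ab}$, and fix a ray from $q$ pointing strictly into $D$.

Transport $X$ along this ray to radius $r$, and then along a minimising great-circle arc of the sphere $|y|=r$. The whole path has length $O(r)$. Integrating (1) along it gives successively
$$\rho=1+O(r),\qquad\mu_a=-y^a+O(r^2),\qquad\sigma=-\tfrac12|y|^2+O(r^3).$$
For small $r$, the transported line equals $F$ at the start of the arc, and $\sigma\ne0$ along the arc. By (P), a punctured ball about $q$ lies in $V$.

This punctured ball is simply connected, so $F$ has a nonzero parallel section $I$ on it. In a frame, $dI=\Gamma I$ with $\Gamma$ smooth across $q$. By Gronwall's inequality, $I$ is bounded, bounded away from zero, and Lipschitz near $q$. It therefore extends continuously to $q$, and the equation makes the extension smooth. By (E), $q\in V$.

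**Case B: some parallel section $I$ of $F|_D$ has $\mu(q)\ne0$.** Choose coordinates $(x,s)$ centred at $q$ such that $\partial_s$ points strictly into $D$ at $q$ and $\mu(\partial_s)\ne0$ there. Changing the sign of $I$ if necessary, assume $\mu(\partial_s)>0$.

Take $a>0$ small, and then $b>0$ small. The segment $\{x=0,\ 0<s\le a\}$ and the disc $\{|x|<b,\ s=a\}$ lie in $D$. Transport $F$ and $I$ from this disc along the $s$-lines. This gives a smooth subbundle $\widehat F$ with a section $\widehat I$ over the cylinder $Q=\{|x|<b,\ |s|<a\}$.

Let $t$ be the first component of $\widehat I$. Then $t(q)=0$. With $a$ and then $b$ small enough, $\partial_st=\widehat\mu(\partial_s)>0$ on $Q$, and $t$ is positive on the top of $Q$ and negative on the bottom. So $\Sigma=\{t=0\}$ is a smooth graph over $\{|x|<b\}$.

By (P), $\{t>0\}\subset V$ and $\widehat F=F$ there. Since $F$ is flat, $\widehat I$ is parallel on $\{t>0\}$. Also $\Sigma\subset V\cup Z$.

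Suppose $Z$ contains a nonempty open piece of $\Sigma$. Along that piece, $E=K_\infty$ is parallel by (11), and it is flat. So locally it has a frame that is parallel along $\Sigma$. Lemma 5 then gives $e>d$ independent parallel tractors on an open subset of $V$. This contradicts the density of $V_0$ in $V$.

Hence $V\cap\Sigma$ is dense in $\Sigma$. On an $s$-line through a point of $V\cap\Sigma$, the equality $\widehat F=F$ persists a little way into $\{t<0\}$. By (P) it then persists to the bottom of $Q$. These lines are dense in $Q$ and $L$ is closed, so every fibre of $\widehat F$ lies in $L$. By (E), $q\in V$. ∎

### Proof of Theorem 1

By (1), the first component of a nonzero parallel tractor cannot vanish on an open set. So (c) implies (b). Parallel tractors lie in $K_k$, so (b) implies (a) by continuity.

Assume (a). By Proposition 3, $K_\infty=K_k\ne0$ on a dense open set. Each set $\{K_j\ne0\}$ is closed, so it is all of $M$. The spaces $K_j(x)$ decrease and are finite-dimensional, so $K_\infty\ne0$ everywhere. Theorem 6 now gives a nonzero parallel flat bundle $F$. Its pullback to the universal cover has a parallel frame, which proves (c).

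We have $F\subset K_k$ everywhere, with equality on a dense open set. Hence $\operatorname{rank}F=\min\dim K_k$, and by continuity every local parallel tractor lies in $F$. This proves (ii).

In (iii), necessity follows by dividing a parallel tractor by its first component. For sufficiency, apply the preceding argument to a connected neighbourhood of $p$. Choose $x_i\to p$ with $K_k(x_i)=F_{x_i}$. A subsequence of the given bounded tractors at $x_i$ converges to an element of $F_p$ with $\sigma=1$. Its local parallel extension gives an Einstein scale near $p$. ∎

## 6. Indefinite signature: proof of Theorem 2

Use coordinates $(u,v,x^1,\dots,x^{n-2})$, and write $x=x^1$, $y=x^2$. Let $\eta$ be diagonal with entries $\pm1$, and set
$$g_0=2\,du\,dv+\eta_{ij}dx^idx^j,\qquad Q=\eta_{ij}x^ix^j.$$
Up to an overall sign, every indefinite signature arises with $\eta_{11}=1$. Put $\varepsilon=\eta_{22}$, and let $a(u)=e^{-1/u^2}$ with $a(0)=0$. Consider the metric of Walker type
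$$g_1=2\,du\,\theta+\eta_{ij}dx^idx^j,\qquad\theta=dv+\varepsilon ay^2dx+h\,du,$$
$$h=avx+\tfrac13a^2y^4+a\big((n-2)x^2-Q\big).$$
It agrees with $g_0$ to infinite order on $\{u=0\}$.

Use the coframe $\theta^+=du$, $\theta^-=\theta$, $\theta^i=dx^i$. Put $b=\varepsilon(a'+a^2x)y$ and $G_i=\partial_ih-\delta_{i1}by$. Up to skew symmetry, the nonzero connection forms are
$$\omega_{+-}=ax\,du,\qquad\omega_{12}=\varepsilon ay\,du,\qquad\omega_{+i}=G_i\,du\quad(i\ge3),$$
$$\omega_{+1}=G_1\,du-\varepsilon ay\,dy,\qquad\omega_{+2}=G_2\,du+\varepsilon ay\,dx.$$
The nonzero curvature forms are
$$\begin{aligned}R_{+-}&=a\,dx\wedge du,\qquad R_{12}=\varepsilon a\,dy\wedge du,\\R_{+1}&=\big[a\theta+(2(n-3)a-3\varepsilon a^2y^2)\,dx-b\,dy\big]\wedge du,\\R_{+2}&=\varepsilon a\,dy\wedge dx+\big[-b\,dx+(3a^2y^2-2\varepsilon a)\,dy\big]\wedge du,\\R_{+i}&=-2a\eta_{ii}\,dx^i\wedge du\qquad(i\ge3).\end{aligned}$$
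The only Ricci components receiving contributions are $\operatorname{Ric}_{+1}=a-a=0$ and
$$-\operatorname{Ric}_{++}=\big(2(n-3)a-3\varepsilon a^2y^2\big)+\varepsilon(3a^2y^2-2\varepsilon a)-2(n-4)a=0.$$
So $g_1$ is Ricci-flat.

Where $u\ne0$, take a vector in $\ker W$. The forms $R_{+-}$, $R_{12}$ and $R_{+i}$ for $i\ge3$ show that it is annihilated by $du$ and by every $dx^i$. Then $R_{+1}$ shows that it is annihilated by $\theta$. Hence $g_1$ is weakly generic on $\{u\ne0\}$.

On $\{u>-1\}$, the map
$$\Phi(u,v,x^i)=\Big(\frac u{1+u},\ v+\frac Q{2(1+u)},\ \frac{x^i}{1+u}\Big)$$
preserves the sign of $u$ and satisfies $\Phi^*g_0=(1+u)^{-2}g_0$. Define
$$g=\begin{cases}g_1,&u\ge0,\\(1+u)^2\Phi^*g_1,&-1<u\le0.\end{cases}$$
Both pieces agree with $g_0$ to infinite order on $\{u=0\}$, so $g$ is smooth. It is weakly generic off this hypersurface. It has the Einstein scale $\sigma=1$ for $u>0$ and the Einstein scale $\sigma=1+u$ for $u<0$.

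At a weakly generic point, in any signature, (2) gives $\dim K_0\le2$ and $X\in K_0\setminus K_1$. So $\dim K_1\le1$ there. A parallel tractor on a ball centred on $\{u=0\}$ must therefore have $\sigma=c_+$ for $u>0$ and $\sigma=c_-(1+u)$ for $u<0$, with $c_\pm$ constant. Continuity of $\sigma$ and $\partial_u\sigma$ forces $c_+=c_-=0$. So the tractor is zero.

Finally, a polynomial curvature invariant that vanishes for all conformally Einstein metrics vanishes for $g$ on $\{u\ne0\}$, and hence everywhere. But $g$ is not almost Einstein near any point of $\{u=0\}$. ∎
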